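\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\com}{\mathrm{Comm}}
\newcommand{\Gal}{\mathrm{Gal}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\title{Galois invariants of Fuchsian surface groups\\ through their rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be the Fuchsian group of a compact Riemann surface of genus at
least two. D\v{z}ambi\'c and Gonz\'alez-Diez proved that Galois conjugation
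preserves the Belyaev completion of the commensurator of $\Gamma$. In the
first part of this note we reduce their theorem to the lifting of a single
isomorphism of curves to the upper half plane.

In the second part we obtain their invariants of arithmetic groups by
following the rotations in the commensurator. One linear algebra argument
with traces replaces both Margulis' arithmeticity criterion and the theorem
of Doi and Naganuma.
\end{abstract}

\section{Introduction and statement of results}

Let $\Gamma<PSL_2(\R)$ be a Fuchsian surface group, so that $C=\HH/\Gamma$ is
a nonsingular projective curve of genus at least two. The
\emph{commensurator} $\com(\Gamma)$ consists of those $g\in PSL_2(\R)$ for
which $\Gamma$ and $g\Gamma g^{-1}$ share a subgroup of finite index. It is a
topological group, with the finite index subgroups of $\Gamma$ as basic
neighbourhoods of the identity. Its completion $\overline{\com(\Gamma)}$ is
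the \emph{Belyaev completion} \cite{Be}, and the closure of $\Gamma$ in it is
the profinite completion $\widehat\Gamma$.

For a field automorphism $\sigma\in\Gal(\C/\Q)$, let $\Gamma^\sigma$ be a
group uniformising the conjugate curve $C^\sigma$. D\v{z}ambi\'c and
Gonz\'alez-Diez \cite{DG} found a number of features common to $\Gamma$ and
$\Gamma^\sigma$. Our purpose is to reach them by a shorter route.

\subsection{The completion of the commensurator}

The main theorem of \cite{DG} (Theorem \ref{main} below) says that, for every
$\Gamma$ and $\sigma$, the action of $\sigma$ on the solenoid of $C$ induces
\begin{itemize}
\item an isomorphism of topological groups
$\overline{\com(\Gamma)}\simeq\overline{\com(\Gamma^\sigma)}$;
\item bijections
$\overline{\com(\Gamma)}/\widehat\Gamma\simeq
\overline{\com(\Gamma^\sigma)}/\widehat{\Gamma^\sigma}$ and
$\com(\Gamma)/\Gamma\simeq\com(\Gamma^\sigma)/\Gamma^\sigma$.
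\end{itemize}
The proof in \cite{DG} starts from Odden's classification of the automorphisms
of the solenoid \cite{Od}. It identifies the group they form with the
completion by a limiting argument in a permutation group, and then rewrites
each automorphism as a morphism of inverse systems. We need none of these
steps. Our proof uses only Riemann's existence theorem and uniformisation.

We let the commensurator act on the union of the function fields of the
unramified covers of $C$. This point of view is due to Piatetski-Shapiro and
Shafarevich \cite{PS} (see also Ihara \cite{Ih}). The argument is short because
the automorphisms of that field never have to be determined. The completion is
the product $\com(\Gamma)\cdot\widehat\Gamma$, so membership in it can be
tested on one finite cover.

\subsection{Rotations and arithmetic groups}

The derivative of a rotation at its centre can be read in the function field,
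and so $\sigma$ acts on it in the obvious way (Lemma \ref{rotation}). This
idea is also not new. It appears in Kazhdan's work on arithmetic varieties
(\cite{Ka}; see \cite[Proposition 1.10]{Mi}) and, for automorphisms of a single
curve, in Streit's \cite{St}. We deduce from it the other invariants in the
final theorem of \cite{DG} (Theorem \ref{final} below):
\begin{itemize}
\item the set $\mathcal P(\Gamma)$ of orders of torsion elements of
$\com(\Gamma)$ (Corollary \ref{periods});
\item arithmeticity and, for arithmetic $\Gamma$, the invariant trace field, in
the sense that $k\Gamma^\sigma=\sigma(k\Gamma)$ (Corollary \ref{arith});
\item the congruence property (Proposition \ref{congruence});
\item the solvability of $X^2+\sin^2\frac{2\pi}{m}=0$, for odd $m$, in the
invariant quaternion algebra (Proposition \ref{equation}).
\end{itemize}
In \cite{DG} these rest on Margulis' commensurator theorem, on the theorem of
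Doi and Naganuma on conjugates of Shimura curves (\cite{DN}; see \cite{Sh},
\cite{MS} for generalisations) and on the local--global criterion for embedding
a field in a quaternion algebra. The account of Kazhdan's theorem in \cite{Mi}
appeals to Margulis as well. Here all three results are dispensed with. The new
step is Proposition \ref{trace}: since the trace is linear, what is known about
traces of rotations extends to the other elements.

Besides the basic theory of arithmetic Fuchsian groups, the second part uses
two classical facts stated in \ref{prelim}, neither of which concerns conjugate
curves. The final theorem of \cite{DG} also records that the Galois action is
faithful. That clause is quoted there from Gonz\'alez-Diez and Jaikin-Zapirain
\cite{GJ}. We quote it in the same way and claim no simplification of it.

\section{Preliminaries}

\subsection{Arithmetic Fuchsian groups}\label{prelim}

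This subsection is used only in Section \ref{arithsection}. A general reference
is \cite[Chapter 8]{MR}.

Let $P:GL_2^+(\R)\to PSL_2(\R)$ be the projection. The squares in $\Gamma$
generate a subgroup $\Gamma^{(2)}$ of finite index. The traces of its lifts to
$SL_2(\R)$ generate the \emph{invariant trace field} $k\Gamma$, and the lifts
themselves span the \emph{invariant quaternion algebra} $A\Gamma$ over
$k\Gamma$.

Let $k\subset\R$ be a totally real number field with ring of integers $R_k$.
Let $A\subset A\otimes_k\R=M_2(\R)$ be a quaternion algebra over $k$, ramified
at all real places other than the identity, and let $\OO$ be a maximal order in
$A$. The superscripts $1$ and $+$ indicate determinant one and positive
determinant. The group $\Gamma$ is \emph{arithmetic} if it is commensurable
with some such $P(\OO^1)$. In that case $(k\Gamma,A\Gamma)=(k,A)$ and
$\com(\Gamma)=P(A^+)$.

If $\det x=1$ and $\tr x\geq0$, then $y=1+x$ has positive determinant and
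$x=y^2/\det y$, by the Cayley--Hamilton identity. Thus the map
$y\mapsto\pm y^2/\det y$ takes $GL_2^+(\R)$ onto $SL_2(\R)$ and its dense
subgroup $A^+$ onto $A^1$. Hence $A^1$ is dense in $SL_2(\R)$, and
\begin{equation}\label{squares}
P(A^1)=\{g^2: g\in\com(\Gamma)\}.
\end{equation}

\noindent\textbf{Takeuchi's criterion} \cite{Ta1}\textbf{.} Suppose that the
traces of a Fuchsian group of finite covolume are integers of a number field
$F\subset\R$, and that they have bounded image under every embedding $F\to\C$
other than the identity. Then the group is arithmetic.

\medskip
\noindent\textbf{Chevalley's theorem} \cite{Ch}\textbf{.} Every finite index
subgroup of $R_k^*$ contains all units congruent to $1$ modulo some positive
integer.

\medskip
Put $\Delta(n)=P\{x\in\OO^1: x-1\in n\OO\}$. We call $\Gamma$ a
\emph{congruence subgroup} if it contains some $\Delta(n)$. The definition in
\cite{DG} has $\OO^*\cap A^+$ in place of $\OO^1$, and our only use of
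Chevalley's theorem is to see that this makes no difference. Given $n$, it
provides a multiple $m$ of $n$ such that each unit $\equiv1\pmod m$ is the
square of a unit $\equiv1\pmod n$. If $x\in\OO^*\cap A^+$ and $x-1\in m\OO$,
then $\det x=e^2$ for a unit $e\equiv 1\pmod n$, and so
$P(x)=P(x/e)\in\Delta(n)$.

\subsection{The solenoid and its function field}\label{field}

Let $\Gamma$ be any surface group. For $K<\Gamma$ of finite index, let $M_K$ be
the field of $K$-invariant meromorphic functions on $\HH$, that is, the function
field of $\HH/K$. Set $M=\bigcup_K M_K$. The commensurator acts on $M$ by
$gf=f\circ g^{-1}$, and $gM_K=M_{gKg^{-1}}$ when $gKg^{-1}<\Gamma$. We shall use
two classical facts.
\begin{enumerate}
\item[(a)] By Riemann's existence theorem, $M$ is a maximal unramified
extension of $M_\Gamma=\C(C)$. Its Galois group is $\widehat\Gamma$, and its
finite subextensions are the fields $M_K$.
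\item[(b)] A $\C$-isomorphism $M_K\to M_J$ comes from an isomorphism
$\HH/K\to\HH/J$, which lifts to $\HH$. It is therefore induced by some
$g\in PSL_2(\R)$ with $gKg^{-1}=J$, and such a $g$ lies in $\com(\Gamma)$. The
elements inducing the identity of $M_K$ are those of $K$.
\end{enumerate}

The \emph{solenoid} is $\mathcal H_C=\varprojlim\HH/K$. As the covers are
unramified, each $f\in M$ has a well defined value and order of vanishing at
each $p\in\mathcal H_C$. This identifies $\mathcal H_C$ with the set of places
of $M$ over $\C$. In particular $\aut(M/\C)$ acts faithfully on $\mathcal H_C$,
by the rule $(xf)(xp)=f(p)$.

We regard $\HH$ as a subset of $\mathcal H_C$, on which $\com(\Gamma)$ acts as
usual. For normal $K$ the group $\Gamma/K$ acts simply transitively on each
fibre of $\HH/K\to C$. Hence $\widehat\Gamma$ does so on each fibre of
$\mathcal H_C\to C$.

\section{The completion as a group of field automorphisms}

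Give $\aut(M/\C)$ the topology of pointwise convergence on the discrete set
$M$. Each $M_K$ is finitely generated over $\C$, so the compact groups
$\Gal(M/M_K)$ form a basis of open neighbourhoods of the identity.

\begin{lemma}\label{completion}
The set $G=\com(\Gamma)\cdot\widehat\Gamma=\widehat\Gamma\cdot\com(\Gamma)$ is
a subgroup of $\aut(M/\C)$, and it is the Belyaev completion of $\com(\Gamma)$.
Moreover $G/\widehat\Gamma=\com(\Gamma)/\Gamma$.
\end{lemma}

\begin{proof}
By (b), the preimage of $\Gal(M/M_K)$ in $\com(\Gamma)$ is $K$. Since
$\bigcap K=\{1\}$, the commensurator embeds in $\aut(M/\C)$ with the required
topology. Its closure contains the closure $\widehat\Gamma$ of $\Gamma$, which
is a compact open subgroup. So the closure equals $G$ and is locally compact,
hence complete. The last claim follows from
$\com(\Gamma)\cap\widehat\Gamma=\Gamma$.
\end{proof}

\section{Galois action on commensurators}

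\subsection{The completion is Galois invariant}

Fix $\sigma\in\Gal(\C/\Q)$. We write $\Gamma'=\Gamma^\sigma$ and mark with a
prime the objects attached to this group. Applying $\sigma$ to coefficients
gives a field isomorphism $\C(C)\to\C(C^\sigma)$. By (a) it extends to an
isomorphism
$$s:M\longrightarrow M',\qquad s|_\C=\sigma,$$
which is unique up to composition with an element of $\widehat{\Gamma'}$.

Transport of places by $s$ is the Galois action
$\mathcal H_C\to\mathcal H_{C^\sigma}$, $p\mapsto p^\sigma$, considered in
\cite{DG}, where the choice of $s$ is made by means of base points. It satisfies
$(sf)(p^\sigma)=\sigma(f(p))$ and preserves orders of vanishing. Put
$$\varphi:\aut(M/\C)\longrightarrow\aut(M'/\C),\qquad \varphi(x)=sxs^{-1}.$$
This is an isomorphism of topological groups taking $\widehat\Gamma$ onto
$\widehat{\Gamma'}$. Since $\varphi(x)p^\sigma=(xp)^\sigma$, it is the map
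induced by the action of $\sigma$ on the solenoid.

\begin{theorem}\label{main}
The map $\varphi$ restricts to an isomorphism of topological groups
$\overline{\com(\Gamma)}\simeq\overline{\com(\Gamma^\sigma)}$ and induces
bijections
$$\overline{\com(\Gamma)}/\widehat\Gamma\simeq
\overline{\com(\Gamma^\sigma)}/\widehat{\Gamma^\sigma},\qquad
\com(\Gamma)/\Gamma\simeq\com(\Gamma^\sigma)/\Gamma^\sigma .$$
\end{theorem}

\begin{proof}
Let $g\in\com(\Gamma)$ and $K=\Gamma\cap g^{-1}\Gamma g$. Then $\varphi(g)$ maps
$sM_K$ onto $sM_{gKg^{-1}}$, and both fields are finite extensions of
$\C(C^\sigma)$ inside $M'$. By (a) and (b), $\varphi(g)$ agrees on $sM_K$ with
some $h\in\com(\Gamma')$. Thus $h^{-1}\varphi(g)$ fixes $\C(C^\sigma)$
pointwise, which means that $\varphi(g)\in h\widehat{\Gamma'}\subset G'$.

It follows that $\varphi(G)\subset G'$, and the same argument for $s^{-1}$ gives
equality. Since $\varphi(\widehat\Gamma)=\widehat{\Gamma'}$, all the assertions
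follow from Lemma \ref{completion}.
\end{proof}

\subsection{Rotations and periods}

By a \emph{rotation about} $z\in\HH$ we mean an element of $PSL_2(\R)$ fixing
$z$. It is determined by $z$ and by its \emph{multiplier} $\lambda$, the
derivative at $z$. The square of its trace is $2+\lambda+\lambda^{-1}$.

\begin{lemma}\label{rotation}
Given $z\in\HH$, one can choose $s$ so that $z^\sigma\in\HH$. For this choice,
$\varphi$ sends each rotation $g\in\com(\Gamma)$ about $z$ with multiplier
$\lambda$ to a rotation in $\com(\Gamma')$ about $z^\sigma$ with multiplier
$\sigma(\lambda)$. For any other choice, $\varphi(g)$ is conjugate in $G'$ to
that rotation.
\end{lemma}

\begin{proof}
The choice is possible because $\widehat{\Gamma'}$ is transitive on the fibres
over $C^\sigma$. Changing $s$ only conjugates $\varphi$ by an element of
$\widehat{\Gamma'}$.

Suppose then that $z^\sigma\in\HH$, and write $\varphi(g)=uh$ with
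$u\in\widehat{\Gamma'}$ and $h\in\com(\Gamma')$. As $\varphi(g)$ fixes
$z^\sigma$, the points $hz^\sigma$ and $z^\sigma$ of $\HH$ have the same image
in $C^\sigma$. After moving an element of $\Gamma'$ from $h$ to $u$ we may
assume that they are equal. Then $u$ fixes $z^\sigma$, so $u=1$ and
$\varphi(g)=h$.

Finally, if $f\in M$ has a simple zero at $z$, then $\lambda$ is the value of
$(g^{-1}f)/f$ at $z$. Applying $s$ shows that $h$ has multiplier
$\sigma(\lambda)$.
\end{proof}

\begin{corollary}\label{periods}
For every surface group, $\mathcal P(\Gamma)=\mathcal P(\Gamma^\sigma)$.
\end{corollary}

\begin{proof}
The elements of order $m$ are the rotations whose multiplier is a primitive
$m$-th root of unity. Apply Lemma \ref{rotation} to $\sigma$ and to
$\sigma^{-1}$.
\end{proof}

\section{Arithmetic groups}\label{arithsection}

From now on $\Gamma$ is arithmetic, with $k$, $A$ and $\OO$ as in \ref{prelim}.
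Nothing is assumed about $\Gamma'$.

\subsection{Galois action on traces}

Let $G^1$ be the closure of $P(A^1)$ in $G$. Since $P(A^1)$ is an open normal
subgroup of $\com(\Gamma)$, the group $G^1$ is open and normal in $G$, and it
meets $\com(\Gamma)$ in $P(A^1)$. By (\ref{squares}),
\begin{equation}\label{G1}
G^1\text{ is the closure of the set of squares in }G.
\end{equation}

Write $\widehat k$, $\widehat A$ and $\widehat\OO$ for the tensor products with
$\widehat\Z$, so that $\widehat k$ is the ring of finite ad\`eles of $k$. The
subgroups $\Delta(n)$ are open in $\com(\Gamma)$. Hence the inclusion
$P(A^1)\to\widehat A^1/\{\pm1\}$ is continuous, and it extends to a continuous
homomorphism $\rho$ on $G^1$. We obtain maps
$$\rho:G^1\to\widehat A^1/\{\pm1\},\qquad
\Tr=\tr\circ\rho:G^1\to\widehat k/\{\pm1\}.$$
By continuity, $\Tr$ is invariant under conjugation by $G$. Its values on
$\widehat\Gamma\cap G^1$ are integral, because every element of the dense
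subgroup $\Gamma\cap P(A^1)$ has a positive power in $P(\OO^1)$.

\begin{proposition}\label{trace}
Let $g\in SL_2(\R)$ be such that $P(g)\in\com(\Gamma')\cap\varphi(G^1)$. Then
there is $a\in k$ with
$$\tr g=\sigma(a),\qquad \Tr\varphi^{-1}(P(g))=\pm a,$$
and $|\tau(a)|\leq2$ for every embedding $\tau:k\to\R$ different from
$\sigma|_k$.
\end{proposition}

\begin{proof}
By conjugation invariance, the statement does not depend on the choice of $s$.

\smallskip
1) \emph{Rotations.} Suppose that $|\tr g|<2$, so that $P(g)$ is a rotation,
with multiplier $\lambda$ say. By Lemma \ref{rotation} for $\sigma^{-1}$, the
element $\varphi^{-1}(P(g))$ is conjugate to a rotation in $\com(\Gamma)$ with
multiplier $\sigma^{-1}(\lambda)$. This rotation lies in $G^1$, so it equals
$P(x)$ for some $x\in A^1$. Then
$\sigma(\tr x)^2=2+\lambda+\lambda^{-1}=(\tr g)^2$, and we take $a=\pm\tr x$.
We have $|\tau(a)|\leq 2$ for every $\tau$: at the identity because $P(x)$ is a
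rotation, and at the other places because $x$ becomes a Hamilton quaternion of
norm one.

\smallskip
2) \emph{Two linear forms.} Now let $g$ be arbitrary. Take an element of $A$
with non-real eigenvalues, and let $L\subset A$ be the quadratic extension of
$k$ that it generates. The group $P(L^*)$ consists of rotations about one point
$z$. By means of an eigenvalue we identify $L$ with a subfield of $\C$, in such
a way that $P(w)$ has multiplier $w/\bar w$.

The ramification of $A$ makes $L$ totally imaginary, so its embeddings in $\C$
commute with complex conjugation. The field $L$ is dense in
$L\otimes_\Q\R=\C^{[k:\Q]}$, and $L^1=L\cap A^1$ contains all quotients
$w/\bar w$. Therefore
\begin{equation}\label{dense}
L^1\text{ is dense in a product of unit circles, one for each embedding of }k.
\end{equation}

Choose $s$ with $z^\sigma\in\HH$, and pass to the disc model centred at
$z^\sigma$. For $w\in L^1$, Lemma \ref{rotation} gives $\varphi(P(w))=P(r_w)$,
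and in this model
$$r_w=\begin{pmatrix}\sigma(w)&0\\0&\overline{\sigma(w)}\end{pmatrix},\qquad
g=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix}.$$
Let $y\in\widehat A^1$ represent $\rho\varphi^{-1}(P(g))$, and for $w\in L$ put
$$\ell(w)=\tr(yw)\in\widehat k,\qquad
\ell'(w)=2\,\mathrm{Re}\,(\alpha\,\sigma(w))\in\R .$$
The form $\ell$ is $k$-linear, while $\ell'$ is additive and satisfies
$\ell'(cw)=\sigma(c)\ell'(w)$ for $c\in k$. For $w\in L^1$ we have
$$\Tr\varphi^{-1}(P(gr_w))=\pm\ell(w),\qquad \tr(gr_w)=\ell'(w).$$

\smallskip
3) \emph{Comparison.} The set $W=\{w\in L^1:|\ell'(w)|<2\}$ is defined by a
non-empty open condition on the circle belonging to $\sigma|_k$. By
(\ref{dense}) it is infinite. For $w\in W$, step 1 applies to $gr_w$ and gives
$$\ell(w)\in k,\qquad \ell'(w)=\pm\sigma(\ell(w)),\qquad
|\tau(\ell(w))|\leq2\ \text{ for all }\tau .$$
One sign $\varepsilon$ occurs for infinitely many $w$. A $k$-line in $L$
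contains at most two elements of $L^1$, so these $w$ include a $k$-basis of $L$.
By linearity, $\ell(L)\subset k$ and $\ell'=\varepsilon\,\sigma\circ\ell$ on all
of $L$. Thus $a=\varepsilon\,\ell(1)$ satisfies the two required equalities.

Finally, let $\tau\neq\sigma|_k$ and extend it to $L$. By (\ref{dense}) there
are $w_n\in W$ with $\tau(w_n)\to1$. Since $\tau(\ell(w))$ is a real linear
function of $\tau(w)$, we get $|\tau(a)|=\lim|\tau(\ell(w_n))|\leq2$.
\end{proof}

\begin{corollary}\label{arith}
The group $\Gamma^\sigma$ is arithmetic, and $k\Gamma^\sigma=\sigma(k\Gamma)$.
Moreover $\varphi(G^1)=G'^1$ and, with $\sigma$ extended to $\widehat k$,
\begin{equation}\label{identity}
\Tr'\varphi(x)=\sigma(\Tr x)\qquad\text{for all }x\in G^1 .
\end{equation}
\end{corollary}

\begin{proof}
By (\ref{G1}), $\varphi^{-1}$ maps $\Gamma'^{(2)}$ into
$\widehat\Gamma\cap G^1$, where $\Tr$ is integral. So Proposition \ref{trace}
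shows that the traces of $\Gamma'^{(2)}$ are integers of $\sigma(k)$, and that
every non-identity embedding of $\sigma(k)$ sends them into $[-2,2]$. By
Takeuchi's criterion $\Gamma'^{(2)}$ is arithmetic, and hence so is $\Gamma'$.

We have also shown that $k\Gamma'\subset\sigma(k\Gamma)$, and exchanging the two
groups gives equality. Now (\ref{G1}) holds on both sides, so
$\varphi(G^1)=G'^1$. Proposition \ref{trace} gives (\ref{identity}) on a dense
subgroup, and it holds everywhere by continuity.
\end{proof}

\begin{remark}
Although we shall not need it, (\ref{identity}) also yields Doi and Naganuma's
description of $A\Gamma^\sigma$. If $A$ is ramified at a finite prime
$\mathfrak p$, all traces of $A^1$ are $\mathfrak p$-integral. If it is not,
then $A^+$ is dense in $GL_2(k_{\mathfrak p})$, and some $y^2/\det y$ has a
trace which is not $\mathfrak p$-integral. So the values of $\Tr$ detect
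ramification, and $A\Gamma^\sigma$ is ramified at $\sigma(\mathfrak p)$ exactly
when $A\Gamma$ is ramified at $\mathfrak p$.
\end{remark}

\subsection{The congruence property is Galois invariant}

\begin{proposition}\label{congruence}
The group $\Gamma$ is a congruence subgroup if and only if $\Gamma^\sigma$ is.
\end{proposition}

\begin{proof}
We first check that the kernel $N$ of $\rho$ is determined by the trace:
\begin{equation}\label{kernel}
N=\{u\in G^1:\ \Tr(ux)=\Tr(x)\text{ for all }x\in G^1\}.
\end{equation}
One inclusion is clear. For the other, let $u$ belong to the right-hand side and
write $\rho(u)=\pm y$. The two $k$-subspaces $\{x\in A:\tr(yx)=\pm\tr x\}$ cover
$A^1$. Now $A^1$ is dense in $SL_2(\R)$, which is not contained in the union of
two hyperplanes of $M_2(\R)$. So one of the subspaces is all of $A$, and
$y=\pm1$ because the trace form is non-degenerate.

Next, let $U_n\subset G^1$ be the preimage under $\rho$ of the classes of the
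elements of $\widehat\OO^1$ that are congruent to $1$ modulo $n$. It is an open
subgroup meeting $\com(\Gamma)$ in $\Delta(n)$. Hence it is the closure of
$\Delta(n)$ and is compact, and $\Delta(n)\subset\Gamma$ if and only if
$U_n\subset\widehat\Gamma$. The groups $U_{n!}$ decrease to $N$, and
$\widehat\Gamma$ is open. By compactness, $\Gamma$ is a congruence subgroup if
and only if $N\subset\widehat\Gamma$. (In particular the choice of $\OO$ is
immaterial.)

By (\ref{identity}) and (\ref{kernel}) we have $\varphi(N)=N'$. As
$\varphi(\widehat\Gamma)=\widehat{\Gamma'}$, the result follows.
\end{proof}

\subsection{Quadratic equations in the quaternion algebra}

The following equivalence is stated in \cite{DG}. We include a direct proof.

\begin{proposition}\label{equation}
For odd $m$, the equation $X^2+\sin^2\frac{2\pi}m=0$ has a solution in $A$ if
and only if $m\in\mathcal P(\Gamma)$.
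\end{proposition}

\begin{proof}
Both conditions hold for $m=1$, so let $m\geq3$ and $\zeta=e^{2\pi i/m}$. If
$m\in\mathcal P(\Gamma)$, some $x\in A^+$ gives a rotation with multiplier
$\zeta$. Then $y=x^2/\det x$ has eigenvalues $\zeta^{\pm1}$, and
$X=(y-y^{-1})/2$ is a solution.

Conversely, a solution $X$ is a real matrix with eigenvalues
$\pm i\sin\frac{2\pi}m$, so $\cos\frac{4\pi}m=1-2\det X$ lies in $k$. As $m$ is
odd, $\zeta$ is a power of $\zeta^2$, and hence $c=\cos\frac{2\pi}m$ lies in $k$
too. The element $c+X\in A^1$ has eigenvalues $\zeta^{\pm1}$, so $P(c+X)$ has
order $m$.
\end{proof}

\subsection{The action of the absolute Galois group}

\begin{theorem}\label{final}
The rule $\Gamma\mapsto\Gamma^\sigma$ defines a faithful action of
$\Gal(\overline\Q/\Q)$ on the conjugacy classes of arithmetic surface groups in
$PSL_2(\R)$. This action preserves
\begin{enumerate}
\item the topological group $\overline{\com(\Gamma)}$, up to isomorphism;
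\item the field $k\Gamma$ up to conjugation, and more precisely
$k\Gamma^\sigma=\sigma(k\Gamma)$;
\item the set $\mathcal P(\Gamma)$;
\item for each odd $m$, the solvability of $X^2+\sin^2\frac{2\pi}m=0$ in
$A\Gamma$;
\item the congruence property.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{arith}, $\Gal(\C/\Q)$ permutes the classes in question. There
are only countably many of them, since there are countably many pairs $(k,A)$
and each $P(A^+)$ has countably many finitely generated subgroups. So the point
defined by $C$ in the moduli space of curves, a variety over $\Q$, has a
countable orbit. Its coordinates are therefore algebraic. Thus $C$ is defined
over $\overline\Q$, and the action factors through $\Gal(\overline\Q/\Q)$.

Items 1, 2, 3 and 5 are Theorem \ref{main}, Corollary \ref{arith}, Corollary
\ref{periods} and Proposition \ref{congruence}. Item 4 follows from item 3 and
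Proposition \ref{equation}.

For faithfulness we argue as in \cite{DG}. By \cite{GJ} (see also
\cite[Corollary 3]{Ku}), $\Gal(\overline\Q/\Q)$ acts faithfully on the
isomorphism classes of Hurwitz curves. These curves are uniformised by finite
index subgroups of the triangle group of signature $(2,3,7)$, which is
arithmetic \cite{Ta2}.
\end{proof}

\end{document}
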